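\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bH}{\mathbb{H}^2}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{An elementary approach to combinatorially random curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gamma_n$ be a closed curve on an orientable surface of finite type and negative Euler characteristic, produced either by $n$ steps of a random walk on the fundamental group or by uniform sampling from the ball of radius $n$ in a Cayley graph. We give short proofs of the theorems of Aougab and Gaster that, with high probability,
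\begin{enumerate}
\item the hyperbolic metric minimizing the length of $\gamma_n$ stays in a compact subset of Teichm\"uller space, and the minimal length is comparable to $n$;
\item $\gamma_n$ has on the order of $n^2$ self-intersections;
\item a cover in which $\gamma_n$ has a simple elevation has degree at least a constant times $n/\log n$.
\end{enumerate}
Everything follows from two estimates, both proved in the hyperbolic plane. The arguments apply equally to closed and punctured surfaces and to every finite generating set, and the compact set in (1) does not depend on the sample path.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a connected orientable surface of finite type with $\chi(S)<0$, closed or punctured, and let $G=\pi_1S$. Write $\cT(S)$ for the Teichm\"uller space of complete finite-area hyperbolic structures on $S$, and $\ell_X(\gamma)$ for the length of a closed curve $\gamma$ at $X\in\cT(S)$. When this length has a unique minimum point in $\cT(S)$, we call that point $X(\gamma)$.

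Fix a finite generating set $\cA$ of $G$, not necessarily symmetric, and a probability measure $\mu$ with support $\cA$. Let $B_n$ be the ball of radius $n$ in the word metric of $\cA\cup\cA^{-1}$. Following Aougab and Gaster \cite{AG}, we consider two random elements $w_n\in B_n$:
\begin{itemize}
\item in the \emph{walk model}, $w_n=s_1\cdots s_n$, where the $s_i$ are independent with law $\mu$;
\item in the \emph{ball model}, $w_n$ is uniformly distributed in $B_n$.
\end{itemize}
Let $\gamma_n$ be the curve represented by $w_n$. A statement holds \emph{with high probability} if its probability tends to $1$ in the ball model, and if in the walk model it almost surely holds for all large $n$. In particular its probability tends to $1$ in both. Constants may depend on $S$, $\cA$ and $\mu$, but never on $n$ or on the sample.

The purpose of this paper is to give a simple proof of the main results of \cite{AG}. The four theorems below contain Theorems 1.1--1.4 of that paper, in the same order.

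\begin{theorem}\label{thm:compact}
There are a compact set $K\subset\cT(S)$ and $\epsilon>0$ such that, with high probability, $X(\gamma_n)$ exists, belongs to $K$, is $\epsilon$-thick, and satisfies
\[ \ell_{X(\gamma_n)}(\gamma_n)\ge\epsilon n. \]
\end{theorem}

Along almost every sample path, then, $X(\gamma_n)$ is defined for all but finitely many $n$, and adding finitely many points to $K$ gives a compact set containing every $X(\gamma_n)$ that is defined. This is the form of compactness obtained in \cite{AG} for closed surfaces. The existence of a single set $K$, in both models, confirms \cite[Conjecture 1.7]{AG}.

\begin{theorem}\label{thm:intersection}
There is $L\ge1$ such that, with high probability, the self-intersection number of $\gamma_n$ satisfies
\[ n^2/L\le i(\gamma_n,\gamma_n)\le Ln^2. \]
\end{theorem}

For uniformly random cyclically reduced words in the standard generators of a surface with boundary, Chas and Lalley \cite{CL} had earlier proved a much finer result, a central limit theorem.

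\subsection{Simple lifting degree}

An \emph{elevation} of $\gamma$ to a finite cover of $S$ is a closed lift of a power of $\gamma$. Let $\deg(\gamma)$ be the least degree of a cover in which some elevation is homotopic to a simple curve. Patel \cite{Pat} bounded this degree linearly in terms of length. Gupta and Kapovich \cite{GK} gave the first lower bound for random curves, of order $\log^{1/3}n$, which Aougab and Gaster raised to $n/\log n$.

\begin{theorem}\label{thm:degree}
There is $M\ge1$ such that, with high probability,
\[ \deg(\gamma_n)\ge\frac{n}{M\log n}, \]
and also $\deg(\gamma_n)\le Mn$ if $S$ is punctured.
\end{theorem}

In \cite{AG} the lower bound requires punctures and, in the walk model, the uniform measure on a generating set of minimal size. For closed surfaces that paper proves the following statement about conjugacy classes.

\begin{theorem}\label{thm:classes}
Let $\cC_n$ be the set of conjugacy classes of $G$ that meet $B_n$. There is $M\ge1$ such that the proportion of classes in $\cC_n$ with simple lifting degree at least $n/(M\log n)$ tends to $1$.
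\end{theorem}

We do not revisit the applications that \cite{AG} draws from these theorems, such as the bounds for point-pushing maps.

\subsection{Outline of strategy and tools}

The first of our two estimates, Proposition \ref{prop:class}, says that every conjugacy class is exponentially unlikely. It reduces the lower bounds on length and on lifting degree to crude counts. The second, Proposition \ref{prop:lifts}, says that $\gamma_n$ has linearly many lifts near each geodesic in a certain family. That family is large enough to cross everything in the interior of the surface. Counting crossings of lifts then gives
\[ i(\gamma_n,\gamma_n)\ge cn^2\qquad\text{and}\qquad i(\gamma_n,\alpha)\ge cn\,\ell(\alpha) \]
for all essential simple curves $\alpha$, where $\ell$ is length in a reference metric. The factor $\ell(\alpha)$ is what makes Theorem \ref{thm:compact} easy: with it, the collar lemma shows that only finitely many simple curves can have bounded length at a minimizer.

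The proofs in \cite{AG} pass to point-pushing maps acting on the curve complex, in order to apply theorems of Maher--Tiozzo and Gekhtman--Taylor--Tiozzo. They go on to use the compactness and systole theory of geodesic currents, the continuity of the length-minimizing projection, and a theorem of Sapir on curves with few self-intersections. The degree bound there uses subgroup growth formulas, short pants decompositions of covers and Dehn--Thurston coordinates. None of these is needed here. Apart from basic hyperbolic geometry, we use Birkhoff's ergodic theorem, Coornaert's estimate for $\#B_n$, and the classical facts listed in Section \ref{subsec:teich}.

Several ideas are borrowed. From \cite{AG} we keep the use of collars to obtain thickness, and the plan of bounding the degree by counting simple curves in covers and then bounding the mass of one conjugacy class. Our count of simple curves follows Birman and Series \cite{BS}. For symmetric walks, Proposition \ref{prop:class} is due to de la Salle \cite[Lemma 2.4]{dlS}, whose work builds on that of Magee, Puder and van Handel; the observation that a path must come logarithmically close to a geodesic is used there too. In the walk model, Proposition \ref{prop:lifts} is a weak relative of Gekhtman's equidistribution theorem \cite{Gek}, and applying the ergodic theorem to bi-infinite paths is a standard device (see \cite{Tio}). In the ball model we use a simple case of Yang's extension lemma and barrier argument \cite{Yang}, whose fractional version appears in \cite{GY}. Also related to Theorem \ref{thm:compact} is the result of \cite{AGG} that the speed of the walk is a proper function on $\cT(S)$. We prove directly what we need of all this.

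\section{Preliminaries}

\subsection{Curves and Teichm\"uller space}\label{subsec:teich}

We identify curves with conjugacy classes in $G$. A curve is \emph{essential} if it is neither trivial nor peripheral. A finite system of curves \emph{fills} if every essential simple curve has positive intersection number with one of its members. We use four classical facts.

\begin{enumerate}
\item[(T1)] \emph{The collar lemma} \cite{Bus}. Simple closed geodesics of length $t$ have embedded collars of half-width $\omega(t)=\sinh^{-1}(1/\sinh(t/2))$, and disjoint geodesics have disjoint collars. Hence $\ell_X(\gamma)\ge 2\,\omega(\ell_X(\alpha))\,i(\gamma,\alpha)$ for $\alpha$ essential and simple. The function $\omega$ is decreasing and tends to $\infty$ at $0$.
\item[(T2)] \emph{Mumford compactness} \cite{Mum,Bers}. For $\epsilon>0$, the set of $X$ on which all essential simple curves have length at least $\epsilon$ is compact modulo the mapping class group.
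\item[(T3)] The total length of a filling system is a proper function on $\cT(S)$ with a unique minimum \cite{Ker,Wol}.
\item[(T4)] As $X$ ranges over a compact set, $\ell_X(\gamma)$ varies by a bounded factor, independent of $\gamma$.
\end{enumerate}

\subsection{Hyperbolic geometry}

Fix a reference hyperbolic metric on $S$ in which each puncture is replaced by a geodesic boundary component. Write $\ell$ for length in this metric, and $\sys>0$ for the length of its shortest closed geodesic. The group $G$ acts freely and discretely on $\bH$, and cocompactly on the convex hull $Y$ of its limit set $\Lambda$. Every $w\ne1$ is hyperbolic, with axis $A_w$. There is no finite orbit in the closed disk $\bH\cup\partial\bH$, and every orbit in $\Lambda$ is dense in $\Lambda$.

Fix $o\in Y$, placed at the center of the disk, and \emph{identify $g\in G$ with the point $go$}. Thus $d(g,h)$ is a hyperbolic distance and $[g,h]$ is a hyperbolic segment. A ball of radius $r$ contains $O(e^r)$ elements of $G$, by comparing areas. We often use convexity in the following form: if two points lie within $r$ of a geodesic or a geodesic segment, so does the segment between them.

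\begin{lemma}\label{lem:R}
There are $R\ge2$ and a finite set $F\subset G$ such that:
\begin{enumerate}
\item every point of $Y$ is within $R$ of an element of $G$, and $d(1,a)\le R$ for $a\in\cA$;
\item the prefixes of a geodesic word for $g$ lie within $R$ of $[1,g]$;
\item for all $u,v\in G$ there is $a\in F$ such that $u$ and $ua$ lie within $R$ of $[1,uav]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is cocompactness, and (2) is the Morse lemma. For any points $x,y$ of the closed disk there is $a\in G$ with $x\ne ay$. By compactness, there are a finite set $F$ and $\delta>0$ such that $a$ can always be chosen in $F$, with $x$ and $ay$ at Euclidean distance at least $\delta$. The geodesic between two such points passes within a bounded distance of $o$. Take $(x,y)=(u^{-1},v)$ and translate by $u$ to get (3).
\end{proof}

\subsection{Counting and random walks}

Coornaert \cite{Coo} proved that for any finite generating set of a non-elementary hyperbolic group there are $\lambda>1$ and $C$ with
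\begin{equation}\label{eq:growth}
C^{-1}\lambda^n\le\#B_n\le C\lambda^n .
\end{equation}
In the walk model we have Kesten's bound \cite{Kes}: for some $\rho<1$ and $C$,
\begin{equation}\label{eq:kesten}
\bP[w_n=g]\le C\rho^n\qquad\text{for all }g\in G.
\end{equation}
As $\mu$ need not be symmetric, we recall the reason. It suffices that convolution by $\mu$ on $\ell^2(G)$ have spectral radius less than $1$. If it did not, it would have an approximate eigenvalue $\zeta$ with $|\zeta|=1$. For unit approximate eigenvectors $f_k$ we would have $\sum_a\mu(a)\langle af_k,\zeta f_k\rangle\to1$, and so $\|af_k-\zeta f_k\|\to0$ for each $a\in\cA$. The vectors $|f_k|$ would be almost invariant, whereas $G$ is not amenable.

Choose once and for all a geodesic word for each element of $G$. In both models $w_n$ then comes with a word of length at most $n$: the sequence of steps, or the chosen geodesic word. The \emph{prefixes of $w_n$} are the prefixes of this word, indexed by their number of letters. Consecutive prefixes are within $R$ of each other, so $\ell(\gamma_n)\le Rn$.

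\begin{proposition}\label{prop:class}
There are $\theta<1$ and $C$ such that, in both models, $\bP[w_n\in\fc]\le C\theta^n$ for every conjugacy class $\fc$.
\end{proposition}

\begin{proof}
By \eqref{eq:growth} and \eqref{eq:kesten} we may assume that $\fc$ is nontrivial, and we may also assume $\ell(\fc)\le Rn$. Take a word of length at most $n$ with product $w\in\fc$. The broken geodesic through its prefixes has length at most $Rn$, and its nearest-point projection to $A_w$ has length at least $\ell(\fc)\ge\sys$. At distance $r$ from $A_w$ this projection contracts by a factor of at least $\cosh r$. So some prefix $u$ lies within $r_n=\log n+O(1)$ of $A_w$. Writing the word as $uv$, we see that its cyclic permutation $vu=u^{-1}wu$ belongs to
\[ \fc_n=\{g\in\fc: d(o,A_g)\le r_n\}. \]

Fix $g\in\fc$ and a segment of $A_g$ of length $\ell(\fc)$. Every element of $\fc_n$ has the form $h^{-1}gh$ with $h$ within $r_n$ of this segment. Hence $\#\fc_n=O(ne^{r_n})=O(n^2)$.

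In the walk model each of the $n$ cyclic permutations of $s_1\cdots s_n$ has the same law as $w_n$, so $\bP[w_n\in\fc]=O(n^3\rho^n)$. In the ball model, $w=u(vu)u^{-1}=v^{-1}(vu)v$, and one of $u,v$ has length at most $n/2$. So $\#(\fc\cap B_n)=O(n^2\lambda^{n/2})$, and we divide by $\#B_n$.
\end{proof}

Fix $\eta>0$ with $e^\eta\theta<1$, and fix a point $X_1\in\cT(S)$.

\begin{corollary}\label{cor:avoid}
Given sets of $O(e^{\eta n})$ conjugacy classes, one set for each $n$, with high probability $\gamma_n$ is not in the $n$th set. In particular there is $\beta>0$ such that, with high probability,
\[ \ell(\gamma_n)\ge\beta n\qquad\text{and}\qquad\ell_{X_1}(\gamma_n)\ge\beta n. \]
\end{corollary}

\begin{proof}
The first assertion follows from a union bound and the Borel--Cantelli lemma. In either metric, all essential closed geodesics meet a fixed compact set, so counting orbit points shows that $O(e^t)$ of them have length at most $t$. Only $O(n)$ inessential classes meet $B_n$. Thus we can take $\beta=\eta$.
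\end{proof}

\section{Lifts of a random curve}

In the walk model, extend the steps to an independent sequence $(s_t)_{t\in\bZ}$, and define $w_t$ for all $t\in\bZ$ by $w_0=1$ and $w_t=w_{t-1}s_t$. Corollary \ref{cor:avoid}, applied to $\mu$ and to its reflection, shows that almost surely $d(1,w_t)$ grows linearly in $|t|$. The Euclidean sizes of the steps are therefore summable, and $w_t$ converges to points $\xi^\pm\in\Lambda$ as $t\to\pm\infty$. These two points are independent. Let $\Lambda^\pm$ be the supports of their laws. In the ball model, simply put $\Lambda^\pm=\Lambda$.

In both models $a\Lambda^+\subset\Lambda^+$ and $a^{-1}\Lambda^-\subset\Lambda^-$ for all $a\in\cA$. It follows that $\Lambda^\pm$ are infinite, since a finite set with either property would be $G$-invariant. Call a geodesic \emph{typical} if it is a $G$-translate of one joining a point of $\Lambda^-$ to a point of $\Lambda^+$. Call a geodesic \emph{interior} if both open arcs of $\partial\bH$ cut out by its endpoints meet $\Lambda$.

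\begin{lemma}\label{lem:cross}
Every interior geodesic is crossed by a typical geodesic.
\end{lemma}

\begin{proof}
In the ball model this is the definition. In general, each translate $g\Lambda^+$ is infinite, and so meets at least one of the two arcs. Suppose that each meets exactly one. Since $ga\Lambda^+\subset g\Lambda^+$, the elements $g$ and $ga$ select the same arc for every $a\in\cA$. As $\cA$ generates $G$, all elements select the same arc, contradicting the density of $G\Lambda^+$ in $\Lambda$. So some $g\Lambda^+$ meets both arcs. Choose a point of $g\Lambda^-$ in one of the arcs, and join it to a point of $g\Lambda^+$ in the other.
\end{proof}

Given a segment $\sigma\subset Y$, call $h\in G$ a \emph{$\sigma$-marker} for $w$ if all of $h\sigma$ lies within $7R$ of $[1,w]$. The next lemma is the only remaining step that treats the two models separately.

\begin{lemma}\label{lem:markers}
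Let $\sigma$ be a compact segment of a typical geodesic, and let $\epsilon>0$. There is $r$ such that, with high probability, all but at most $\epsilon n$ of the prefixes of $w_n$ lie within $r$ of a $\sigma$-marker for $w_n$.
\end{lemma}

\begin{proof}[Proof in the walk model]
Translating $\sigma$ moves its markers a bounded distance, so assume that $\sigma$ lies on a geodesic from $\Lambda^-$ to $\Lambda^+$. With positive probability, $\xi^-$ and $\xi^+$ are as close as we like to the ends of that geodesic. Hence for some $k$ the event
\[ E=\{\sigma\text{ lies within $R$ of }[w_{-i},w_j]\text{ for all }i,j\ge k\} \]
has positive probability. Call a time $t$ \emph{good} if the shifted sequence $(s_{t+i})_{i\in\bZ}$ lies in $E$. If $t$ is good and $k\le t\le n-k$, then $\sigma$ lies within $R$ of $[w_t^{-1},w_t^{-1}w_n]$, so $w_t$ is a $\sigma$-marker for $w_n$.

The shift is ergodic, so for $m$ large the probability that $[0,m]$ contains no good time is less than $\epsilon/2$. By Birkhoff's theorem, almost surely for all large $n$, at most $\epsilon n/2$ of the times $t\in[0,n]$ have no good time in $[t,t+m]$. For every other $t$ in $[k,n-k-m]$, the prefix $w_t$ is within $Rm$ of a marker.
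\end{proof}

\begin{proof}[Proof in the ball model]
Choose $x,y\in G$ within $R$ of the two ends of $\sigma$, and put $f=x^{-1}y$. Call $g\in G$ \emph{blank} if there is no $h\in G$ with both $h$ and $hf$ within $5R$ of $[1,g]$. Constants in this proof may depend on $\sigma$.

\emph{Step 1: there are $O(\lambda^m/m)$ blank elements of word length $m$.}
Given such an element $g$, split its geodesic word as $g=uv$ in any of the $m+1$ ways, and insert $f$ as follows. Apply Lemma \ref{lem:R}(3) to $(u,f)$ to get $a\in F$, and then to $(uaf,v)$ to get $b\in F$. Set
\[ g'=uafbv\in B_{m+O(1)}. \]
By convexity, $u$, $ua$ and $uaf$ all lie within $2R$ of $[1,g']$. In view of \eqref{eq:growth}, it is enough to show that boundedly many pairs $(g,u)$ give the same $g'$.

Suppose that $(g_1,u_1)$ and $(g_2,u_2)$ both give $g'$, and that $d(1,u_2)-d(1,u_1)$ exceeds a large constant. Then $u_1a_1$ and $u_1a_1f$ lie within $2R$ of the initial part of $[1,g']$ that ends at the point nearest to $u_2$. That part lies within $2R$ of $[1,u_2]$, which lies within $R$ of $[1,g_2]$. So $g_2$ is not blank, a contradiction. Hence all the prefixes $u$ that give $g'$ lie within $2R$ of one subsegment of $[1,g']$ of bounded length, and there are boundedly many of them. Since $u,a,b,g'$ determine $v$, this completes Step 1.

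\emph{Step 2: most blocks are not blank.}
Choose $C\ge1$ so that, for every $m\ge1$, at most $C\lambda^m$ elements have word length $m$ and at most $C\lambda^m/m$ of these are blank. Fix $m$ with $2Cm^{-\epsilon/2}\le1/2$, and let $k=\lfloor n/m\rfloor$. Cut the word of $w\in B_n$ into at most $k$ blocks of length $m$ and a shorter remainder. To specify $w$, we choose the number of blocks, the remainder, the positions of the blank blocks, and then the blocks themselves. So the number of $w$ with at least $\epsilon k/2$ blank blocks is at most
\[ (k+1)\cdot\#B_m\cdot2^k\cdot(C\lambda^m)^k\,m^{-\epsilon k/2}\le(k+1)\cdot\#B_m\cdot2^{-k}\lambda^n=o(\#B_n). \]
With high probability, then, the blank blocks and the remainder account for at most $\epsilon n$ prefixes.

Finally, suppose that the block between the prefixes $u$ and $u'$ of $w$ is not blank. Then there is $h$ with $h$ and $hf$ within $5R$ of $[u,u']$, and hence within $6R$ of $[1,w]$. The element $hx^{-1}$ takes $x,y$ to $h,hf$, so it is a $\sigma$-marker. It lies within a bounded distance of every prefix in the block.
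\end{proof}

For a curve $\gamma$ represented by $w\ne1$ and a set $U$ of unoriented geodesics in $\bH$, let
\[ N(\gamma,U)=\#\{\text{cosets }\langle w\rangle h:\ h^{-1}A_w\in U\}. \]
This is the number of lifts of $\gamma$ in $U$, counted with multiplicity if $\gamma$ is a proper power.

\begin{proposition}\label{prop:lifts}
For every neighborhood $U$ of a typical geodesic there is $c>0$ such that $N(\gamma_n,U)\ge cn$ with high probability.
\end{proposition}

\begin{proof}
Choose a segment $\sigma$ of the typical geodesic so long that $U$ contains every geodesic whose $8R$-neighborhood contains $\sigma$. Let $r$ be given by Lemma \ref{lem:markers} for $\epsilon=\beta/(16R)$. Write $w=w_n$, and assume that $n$ is large, that $\ell(\gamma_n)\ge\beta n$, and that the conclusion of that lemma holds.

Let $p$ be the projection of $o$ to $A_w$. In the quadrilateral with vertices $o,p,wp,wo$, each side lies within $2$ of the union of the other three. The sides $[o,p]$ and $[wp,wo]$ are perpendicular to $A_w$, so the points of $[p,wp]$ more than $2$ from its ends lie within $2$ of $[1,w]$. Therefore $[1,w]$ contains a segment $J$ of length $3\beta n/4$ that lies within $R$ of $A_w$. Let $J'$ be the middle third of $J$.

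The nearest-point projections of the prefixes of $w$ to $[1,w]$ travel from one end to the other in steps of length at most $R$. So we can choose $\lfloor\beta n/(8R)\rfloor$ prefixes whose projections lie in $J'$ and are pairwise at least $R$ apart. All but $\epsilon n$ of them are within $r$ of a marker, and each marker is within $r$ of at most $2r/R+1$ of them. This yields at least $cn$ markers $h$ whose projections are within $r$ of $J'$, for some constant $c>0$.

For each of these markers, $h$ and $h\sigma$ are within a bounded distance of $J'$. Thus $h\sigma$ lies within $7R$ of $J$, hence within $8R$ of $A_w$, and so $h^{-1}A_w\in U$. Any two of these markers are at distance at most $\beta n/4+O(1)<\ell(\gamma_n)$, so they lie in different cosets $\langle w\rangle h$.
\end{proof}

It remains to convert lifts into intersections. Call two sets $U,V$ of geodesics \emph{transverse} if there is a compact set $Q\subset\bH$ such that every member of $U$ crosses every member of $V$ at a point of $Q$. Any two crossing geodesics have transverse open neighborhoods. For transverse $U$ and $V$ there is $C$ such that
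\begin{equation}\label{eq:cross}
N(\gamma,U)\,N(\alpha,V)\le C\,i(\gamma,\alpha)
\end{equation}
for all nontrivial curves $\gamma$ and $\alpha$, including $\gamma=\alpha$. Indeed, each $G$-orbit of pairs of crossing lifts forces its own intersection point between any representatives in general position. (When $\gamma=\alpha$, a double point accounts for two ordered pairs.) And at most $\#\{g:gQ\cap Q\ne\emptyset\}$ pairs in one orbit cross inside $Q$.

\section{Length minimizers}

We first sharpen \cite[Lemma 3.2]{AG} by the factor $\ell(\alpha)$.

\begin{lemma}\label{lem:linear}
There is $c>0$ such that, with high probability, $i(\gamma_n,\alpha)\ge cn\,\ell(\alpha)$ for all essential simple curves $\alpha$ simultaneously.
\end{lemma}

\begin{proof}
By the collar lemma, essential simple geodesics in the reference metric stay a definite distance from the boundary. So there is a compact set $D$ in the interior of $Y$ whose image in $S$ contains all of them. The lifts of $\alpha$ meet $D$ in total length at least $\ell(\alpha)$, so at least $\ell(\alpha)/\diam D$ lifts meet $D$.

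The geodesics that meet $D$ and have both ends in $\Lambda$ form a compact set, and they are all interior. By Lemma \ref{lem:cross}, this set is covered by finitely many open sets $V_1,\dots,V_k$, where $V_j$ is transverse to a neighborhood $U_j$ of a typical geodesic. By Proposition \ref{prop:lifts} there is $c'>0$ such that, with high probability, $N(\gamma_n,U_j)\ge c'n$ for all $j$. Given $\alpha$, some $j$ has $N(\alpha,V_j)\ge\ell(\alpha)/(k\diam D)$. Now apply \eqref{eq:cross}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
It suffices to find $K$. Indeed, a compact set is uniformly thick, and the lower bound on length then follows from (T4) and Corollary \ref{cor:avoid}. If $S$ is a thrice-punctured sphere, take $K$ to be the single point $\cT(S)$. Otherwise fix a filling system $\Gamma$ of essential simple curves, and assume that $\gamma_n$ satisfies Lemma \ref{lem:linear}. Then $\gamma_n$ fills, so $X=X(\gamma_n)$ exists by (T3).

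Representing $\gamma_n$ by at most $n$ generating loops on $X_1$ gives $\ell_X(\gamma_n)\le\ell_{X_1}(\gamma_n)=O(n)$. By (T1) and Lemma \ref{lem:linear}, there is therefore a constant $C$ such that
\begin{equation}\label{eq:collar}
\omega(\ell_X(\alpha))\cdot\ell(\alpha)\le C\qquad\text{for all essential simple }\alpha.
\end{equation}
Since $\ell(\alpha)\ge\sys$, this bounds $\ell_X(\alpha)$ below by a positive constant. By (T2), there is then a constant $b$ such that some image $\Gamma'$ of $\Gamma$ under a mapping class has all its curves of $X$-length at most $b$. By \eqref{eq:collar} again, the curves of $\Gamma'$ have reference length at most $C/\omega(b)$. So $\Gamma'$ belongs to a fixed finite list $\Gamma_1,\dots,\Gamma_k$ of filling systems, and $X$ belongs to
\[ K=\bigcup_{j=1}^k\{Z\in\cT(S):\ell_Z(\alpha)\le b\text{ for all }\alpha\in\Gamma_j\}. \]
This set is compact by (T3).
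\end{proof}

\section{Self-intersection number}

\begin{proof}[Proof of Theorem \ref{thm:intersection}]
Take any interior geodesic with both ends in $\Lambda$. By Lemma \ref{lem:cross} it is crossed by a typical geodesic $z$, which is then interior as well. By the same lemma, $z$ is crossed by a typical geodesic $z'$. Choose transverse neighborhoods $U,V$ of $z,z'$. Proposition \ref{prop:lifts} and \eqref{eq:cross} give, with high probability,
\[ C\,i(\gamma_n,\gamma_n)\ge N(\gamma_n,U)\,N(\gamma_n,V)\ge c^2n^2. \]

For the upper bound, cut the geodesic of $\gamma_n$ into $O(n)$ arcs of length less than $\sys/4$, and move their endpoints slightly into general position. Any two of the resulting geodesic arcs cross at most once.
\end{proof}

\section{Lifting degree}

\begin{lemma}\label{lem:count}
There is $C$ such that, for $n\ge2$ and $1\le d\le n$, at most $n^{Cd}$ classes in $\cC_n$ have simple lifting degree at most $d$.
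\end{lemma}

\begin{proof}
Triangulate a compact neighborhood of $Y/G$ in $\bH/G$ by small geodesic triangles. As there are countably many closed geodesics, we can choose the vertices to avoid them all. Let $q$ be the number of edges. The geodesic of a nontrivial class $\gamma\in\cC_n$ has length at most $Rn$, so it meets each edge in at most $C_1n$ points, for a constant $C_1$.

A cover of degree $j$ is specified by one permutation of $j$ letters for each generator. So there are at most $d\,(d!)^{\#\cA}$ covers of degree at most $d$, and each inherits a triangulation with at most $qd$ edges.

Suppose that $\gamma$ has a simple elevation to one of these covers, and let $\tilde\gamma$ be the corresponding simple closed geodesic. Each edge upstairs projects injectively, so it meets $\tilde\gamma$ in at most $C_1n$ points. These crossing numbers determine $\tilde\gamma$. Indeed, in each triangle $\tilde\gamma$ consists of disjoint arcs joining distinct sides, the three crossing numbers determine how many arcs cut off each corner, and the arcs of adjacent triangles are joined in order along the common edge. Finally, $\tilde\gamma$ projects onto a primitive closed geodesic, and $\gamma$ is one of $O(n)$ powers of that geodesic. The number of possibilities for $\gamma$ is thus at most
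\[ d\,(d!)^{\#\cA}\cdot(C_1n+1)^{qd}\cdot O(n)\le n^{Cd}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:degree} and \ref{thm:classes}]
By Lemma \ref{lem:count}, for large $n$ at most $e^{\eta n}$ classes in $\cC_n$ have simple lifting degree at most $\eta n/(C\log n)$. By Corollary \ref{cor:avoid}, with high probability $\gamma_n$ is not one of them. This is the lower bound in Theorem \ref{thm:degree}. Summing the bound of Proposition \ref{prop:class} over $\cC_n$ shows that $\#\cC_n$ is at least a constant times $\theta^{-n}$. Since $e^\eta\theta<1$, Theorem \ref{thm:classes} follows.

The upper bound is the Hall--Stallings construction, as used in \cite{GK}. A punctured surface deformation retracts onto a rose, and a nontrivial class $\gamma\in\cC_n$ is represented by a cyclically reduced word of length $k=O(n)$ in the petals. Write this word around a cycle with $k$ vertices. The edges labeled by a given petal define a partial injection of the vertex set, which we extend to a permutation. The result is a connected $k$-sheeted cover of the rose, and hence of $S$, in which the original cycle is an embedded lift of $\gamma$. So $\deg(\gamma)\le k$.
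\end{proof}

\end{document}
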